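\documentclass[12pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\title{On the interior Bernoulli free boundary problem for spectral fractional Laplacians of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
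\maketitle

\begin{abstract}
We treat the interior Bernoulli problem for the spectral fractional Laplacian $(-\Delta_D)^s$ in the whole range $0<s<1$. If $D$ is convex, the problem is solvable exactly when its parameter is at least the Bernoulli constant. The largest solution has convex superlevel sets, and at the critical parameter it is the only solution. The Bernoulli constant satisfies a Brunn--Minkowski inequality for arbitrary bounded open sets, and among convex sets equality characterizes homothety. For $s>1/2$ the usual extension equation has the wrong sign for convexity arguments. We replace it by a lifting which is harmonic outside a cylinder, and we apply a two-point maximum principle.
\end{abstract}

\section{Introduction}

In the classical \emph{interior Bernoulli problem} one fixes a bounded open set $D\subset\R^d$ and $\lambda>0$, and looks for a compact set $K\subset D$ whose Newtonian potential relative to $D$ has gradient of length $\lambda$ on $\partial K$. For convex $D$ a solution with convex $K$ exists as soon as $\lambda$ reaches a threshold, the \emph{Bernoulli constant} \cite{HS}. At the threshold the solution is unique \cite{CT,BS}, and the threshold obeys a Brunn--Minkowski inequality \cite{BS}.

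Jarohs, Kulczycki and Salani \cite{JKS} introduced the analogous problem for the spectral half Laplacian. Their Theorems 1.12 and 1.17 give a solution with convex free set and a Brunn--Minkowski inequality, both for convex domains. They leave the other orders open and do not treat the case of equality. Here we cover all orders, remove convexity from the inequality, and settle the case of equality for convex sets.

Throughout, $d\ge1$, $s\in(0,1)$, and the sets $D$, $K$ are nonempty. Let $P_t$ be the Dirichlet heat semigroup of $D$. The \emph{spectral fractional Laplacian} is the $s$-th power of the Dirichlet Laplacian. If $f$ is bounded, and $C^2$ near $x$, it is given by
\begin{equation}\label{operator}
(-\Delta_D)^sf(x)=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(f(x)-P_tf(x)\big)\,t^{-1-s}\,dt .
\end{equation}

\begin{problem}[The interior Bernoulli problem for the spectral fractional Laplacian]\label{BP}
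Let $D\subset\R^d$ be bounded and open, and let $\lambda>0$. Find $u\in C(\overline D)$ with $0\le u\le1$ such that $K=\{u=1\}$ is the closure of a nonempty open set of class $C^1$, $u$ is smooth in $D\setminus K$,
\[
(-\Delta_D)^su=0\ \text{ in }D\setminus K,\qquad u=0\ \text{ on }\partial D,
\]
and, with $\nu(\theta)$ the exterior unit normal of $K$,
\[
\lim_{t\to0^+}\frac{1-u(\theta+t\nu(\theta))}{t^s}=\lambda\qquad\text{for all }\theta\in\partial K .
\]
\end{problem}

For compact $K\subset D$ let $u_{K,D}$ be the capacitary potential of $K$ for $(-\Delta_D)^s$, set equal to $1$ on $K$ and to $0$ outside $D$ (see Section \ref{sec:add}). A unit vector $\nu$ is an \emph{exterior normal} of $K$ at $\theta\in K$ if the open ball $B_r(\theta+r\nu)$ misses $K$ for some $r>0$.

\begin{defn}
A compact set $K\subset D$ belongs to $\calF(D,\lambda)$ if
\[
\limsup_{t\to0^+}\frac{1-u_{K,D}(\theta+t\nu)}{t^s}\le\lambda
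\]
whenever $\nu$ is an exterior normal of $K$ at $\theta$. The \emph{Bernoulli constant} of $D$ is
\[
\Lambda_s(D)=\inf\{\lambda>0:\ \calF(D,\lambda)\ne\emptyset\}.
\]
\end{defn}

\begin{rem}\label{scaling}
The class $\calF(D,\lambda)$ grows with $D$ and with $\lambda$, and $\calF(tD,t^{-s}\lambda)=t\calF(D,\lambda)$ for $t>0$. Hence $\Lambda_s$ is nonincreasing under inclusion and $\Lambda_s(tD)=t^{-s}\Lambda_s(D)$. It is invariant under rigid motions. We check in Lemma \ref{finite} that $0<\Lambda_s(D)<\infty$.
\end{rem}

Our first result shows that for convex sets $\Lambda_s$ is the exact threshold of solvability.

\begin{thm}\label{thm:exist}
Let $s\in(0,1)$ and let $D\subset\R^d$ be bounded, open and convex.
\begin{enumerate}
\item[(i)] Problem \ref{BP} has a solution if and only if $\lambda\ge\Lambda_s(D)$.
\item[(ii)] For such $\lambda$ there is a pointwise largest solution $u$. All the sets $\{u\ge t\}$, $0<t\le1$, are convex.
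\item[(iii)] For $\lambda=\Lambda_s(D)$ the solution is unique.
\end{enumerate}
\end{thm}

In the second result sums of sets are Minkowski sums. A \emph{homothety} is a map $x\mapsto ax+b$ with $a>0$.

\begin{thm}\label{thm:BM}
Let $s,t\in(0,1)$ and let $D_0,D_1\subset\R^d$ be arbitrary bounded open sets. Then
\[
\Lambda_s\big((1-t)D_0+tD_1\big)\le\Big[(1-t)\Lambda_s(D_0)^{-1/s}+t\Lambda_s(D_1)^{-1/s}\Big]^{-s}.
\]
If $D_0$ and $D_1$ are convex, equality holds if and only if they are homothetic.
\end{thm}

\begin{cor}\label{cor:U}
Let $d\ge2$, let $D\subset\R^d$ be bounded and open, and let $B$ be a ball with the mean width of $\conv D$. Then $\Lambda_s(D)\ge\Lambda_s(B)$. For convex $D$ equality holds only if $D$ is a ball.
\end{cor}

Both theorems rest on the following property of potentials.

\begin{thm}\label{thm:add}
Let $s\in(0,1)$. For $i=0,1$ let $K_i$ be a compact subset of a bounded open set $D_i\subset\R^d$. Put $u_i=u_{K_i,D_i}$ and $u=u_{K_0+K_1,D_0+D_1}$.
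\begin{enumerate}
\item[(i)] For all $x_0,x_1\in\R^d$ we have $u(x_0+x_1)\ge\min\{u_0(x_0),u_1(x_1)\}$. In particular, $u_{K,D}$ has convex superlevel sets whenever $K$ and $D$ are convex.
\item[(ii)] Let $K_i$, $D_i$ be convex, let $K_i$ have interior points, and suppose that no homothety maps the pair $(K_0,D_0)$ onto $(K_1,D_1)$. Then there are $\eps>0$ and a neighborhood $N$ of $K_0+K_1$ such that
\[
(1+\eps)\big(1-u(x_0+x_1)\big)\le\max\{1-u_0(x_0),\,1-u_1(x_1)\}\qquad\text{if }x_0+x_1\in N.
\]
\end{enumerate}
\end{thm}

For local equations, statements like (i) go back to Gabriel \cite{G} and Borell \cite{Bo}; see also \cite{CoS}. Akman \cite{A} recently obtained them for nonconvex sets. For the fractional Laplacian in the whole space, Novaga and Ruffini \cite{NR} treated convex sets with $s=1/2$, and Clark and Laugesen \cite{CL} treated compact sets with $s\le1/2$. The proof in \cite{CL} adds the level sets of solutions of the extension equation $\Delta U+(1-2s)y^{-1}U_y=0$ of \cite{CS}. It needs $1-2s\ge0$, and the range $s>1/2$ is left there as a conjecture.

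We proceed differently. For $s\ge1/2$ a Sonine-type integral of the extension lifts $u_{K,D}$ to a superharmonic function $W$ in $D\times(0,\infty)$. This function is harmonic outside the cylinder over $K$, and $W/y\to u_{K,D}$ as $y\to0$. On the cylinders the liftings are superadditive, by the one-dimensional Brunn--Minkowski inequality applied along dilates of a Brownian path. We carry this inequality outside the cylinders by a maximum principle for pairs of points in the spirit of Rosay and Rudin \cite{RR} and Weinkove \cite{W}. The two points are tied together by auxiliary harmonic functions, not by the liftings. Orders $s<1/2$ reduce to order $s+1/2$ in one more dimension. Solutions of Problem \ref{BP} are then found by Beurling's method of subsolutions, as in \cite{HS,JKS}. No result of \cite{JKS} is used.

The subsolutions in \cite{JKS} satisfy the global bound $1-u\le\lambda\delta_K^{1/2}$, where $\delta_K=\dist(\cdot,K)$. The constant defined there is therefore at least $\Lambda_{1/2}(D)$; Remark \ref{global} covers it as well. The authors ask, after their Proposition 1.15, whether some solution of Problem \ref{BP} violates the global bound. The answer is yes.

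\begin{prop}\label{prop:question}
Let $s=1/2$ and let $D$ be bounded, open and convex. For all large $\lambda$ the largest solution of Problem \ref{BP} satisfies $\sup_{D\setminus K}(1-u)/\delta_K^{1/2}>\lambda$.
\end{prop}

The letters $c$, $C$ stand for positive constants which may vary from line to line. Section \ref{sec:add} contains the proof of Theorem \ref{thm:add}. In Section \ref{sec:BP} we solve the free boundary problem, and in Section \ref{sec:BM} we derive the inequalities for $\Lambda_s$. The kernel of the lifting is computed in the Appendix.

We close with the limits of these results. For nonconvex $D$ we claim neither the existence of a $C^1$ solution nor a description of the equality cases. For convex $D$ we prove only the $C^1$ regularity required in Problem \ref{BP}; for higher regularity of flat free boundaries see \cite{DSS,L}.

\section{Minkowski addition for the spectral fractional Laplacian}\label{sec:add}

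Let $G\subset\R^n$ be a bounded open set, or the product of such a set with $\R$, and let $P_t$ be its Dirichlet heat semigroup. The operator $-(-\Delta_G)^s$ generates Brownian motion killed on leaving $G$ and then subordinated by an $s$-stable subordinator \cite{SV}. For compact $K\subset G$, the value $u(x)=u_{K,G}(x)$ is the probability that this process, started at $x$, is in $K$ at some time $t\ge0$. For a measure $\mu$ put $\calG\mu=\Gamma(s)^{-1}\int_0^\infty P_t\mu\,t^{s-1}dt$. We use the following classical facts (see \cite[Chapter VI]{BG} and \cite[Chapters 2 and 4]{FOT}).

\begin{enumerate}
\item[(P1)] Let $\mu$ be the equilibrium measure, that is, the maximizer of $2\mu(K)-\int\calG\mu\,d\mu$ among positive measures on $K$. Then $u=\calG\mu$ in $G$, except on a polar subset of $K$. Thus $u\in L^2(G)$, $u$ is smooth in $G\setminus K$, and $(-\Delta_G)^su=\mu$ in distributions.
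\item[(P2)] The potential increases with $K$ and with $G$, and is invariant under similarities of the pair $(K,G)$. It converges pointwise when $K_j\downarrow K$, and when $G_j\uparrow G$.
\item[(P3)] If $G$ is Lipschitz, $u$ tends to $0$ at $\partial G$ and at infinity. If $K$ has the \emph{cone property} (each of its points is the vertex of an open truncated cone contained in $K$), then $\calG\mu=1$ on all of $K$. Whenever $\calG\mu=1$ on $K$, the function $u$ is continuous in $G$.
\end{enumerate}

An integration by parts in $t$ gives
\begin{equation}\label{nomax}
\Delta u=\frac{1-s}{\Gamma(s)}\int_0^\infty P_t\mu\,t^{s-2}\,dt>0\qquad\text{in }\{u>0\}\setminus K .
\end{equation}
So $u$ has no local maximum in this set, and $\{u=1\}=K$. The same observation is used in \cite{CL}.

The order can be raised by adding a variable. Let $s<1/2$ and $K\subset D\subset\R^d$. On $D\times\{0\}$ the heat kernel of $D\times\R$ is $(4\pi t)^{-1/2}$ times that of $D$. Hence on this set the Green function of $D\times\R$ of order $s+1/2$ is a constant multiple of the Green function of $D$ of order $s$. By (P1) the two equilibrium potentials $\calG\mu$ agree there. Indicating the order, we get
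\begin{equation}\label{raise}
u^{(s)}_{K,D}(x)=u^{(s+1/2)}_{K\times\{0\},\,D\times\R}(x,0).
\end{equation}

In the lemmas and the proposition of this section we assume $1/2\le s<1$. A pair $(K,G)$ is called \emph{admissible} in two cases:
\begin{itemize}
\item $G$ is bounded and Lipschitz, and $K$ has the cone property;
\item $s>1/2$ and $(K,G)=(K'\times\{0\},G'\times\R)$, with $(K',G')$ as in the first case.
\end{itemize}
In both cases $u_{K,G}$ belongs to $C_0(G)$, the space of continuous functions on $\R^n$ which vanish outside $G$ and at infinity.

\begin{lemma}\label{kernel}
There is a positive function $k$ on $(0,\infty)$ such that $\int_0^\infty\tau k(\tau)d\tau=1$, the function $\tau^{2+2s}k(\tau)$ is bounded and nondecreasing, and for every $a>0$
\[
w(y)=\int_0^\infty k(\tau)\int_0^{\tau y}e^{-ar^2}dr\,d\tau\qquad\text{solves}\qquad aw-w''=\frac{a^sy^{2s-1}}{\Gamma(2s)},\quad y>0 .
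\]
\end{lemma}

The proof is in the Appendix. For bounded $f$ and $y\ge0$ define
\[
\calI f(x,y)=\int_0^yP_{r^2}f(x)\,dr,\qquad \calW f(x,y)=\int_0^\infty\calI f(x,\tau y)\,k(\tau)\,d\tau ,
\]
and put $H=G\times(0,\infty)$. Note that $\calW f(\cdot,y)/y$ is the average of $P_{y^2r^2}f$ with respect to the probability density $r\mapsto\int_r^\infty k$.

Let $(K,G)$ be admissible. Then $P_t$ is strongly continuous on $C_0(G)$. So for $f\in C_0(G)$ the function $\calW f$ is continuous on $\overline H$, vanishes on $\partial H$, and tends to $0$ when $|x|\to\infty$ with $y$ bounded. Moreover $\calW f(\cdot,y)/y\to f$ uniformly as $y\to0$. Since $G$ lies in a slab,
\begin{equation}\label{kappa}
\calW1\le\kappa(y)\,y,\quad\text{where $\kappa$ is nonincreasing, $\kappa(y)<1$ for $y>0$, and $\kappa(\infty)=0$.}
\end{equation}
Finally, Lemma \ref{kernel}, the spectral theorem and (P1) give, in distributions on $H$,
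\begin{equation}\label{lift}
-\Delta\,\calW u_{K,G}=\frac{1}{\Gamma(2s)}\,\mu\otimes y^{2s-1}dy .
\end{equation}
Thus $\calW u_{K,G}$ is superharmonic in $H$ and harmonic in $(G\setminus K)\times(0,\infty)$.

Now fix admissible pairs $(K_0,G_0)$, $(K_1,G_1)$, $(K,G)$ in $\R^n$ with $K=K_0+K_1$ and $G\supset G_0+G_1$. Objects attached to the first two pairs carry the index $i=0,1$. We write $u_i$, $u$ for the potentials, $W_i=\calW_iu_i$, $W=\calW u$, and
\[
X_i=(x_i,y_i),\qquad X=(x,y)=X_0+X_1,\qquad u^*(x)=\sup_{x_0+x_1=x}\min\{u_0(x_0),u_1(x_1)\}.
\]
Then $u^*\in C_0(G)$. With the cylinders $\Sigma_i=K_i\times[0,\infty)$, put
\begin{gather*}
S=(\Sigma_0\times\Sigma_1)\cup\big((K_0\times\{0\})\times\overline{H_1}\big)\cup\big(\overline{H_0}\times(K_1\times\{0\})\big),\\
\Theta(X_0,X_1)=\calW u^*(X)-W_0(X_0)-W_1(X_1).
\end{gather*}

\begin{lemma}\label{gain}
On $S$ we have $\Theta\ge0$ and
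\begin{equation}\label{scalegain}
\Theta\big((x_0,ty_0),(x_1,ty_1)\big)\ge t^{1+2s}\,\Theta(X_0,X_1),\qquad 0<t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\R^n$ be a Brownian path with generator $\Delta$, started at $0$. For $l\in(0,1)$ put
\[
T_i=\{r\ge0:\ x_i+r\gamma([0,1])\subset G_i,\ \ u_i(x_i+r\gamma(1))>l\},
\]
and define $T$ in the same way from $x$, $G$, $u^*$. Then $T_0+T_1\subset T$. By Brownian scaling,
\[
\calI_iu_i(x_i,\tau y_i)=\mathbb E\int_0^1|T_i\cap[0,\tau y_i]|\,dl ,
\]
and likewise for $\calI u^*(x,\tau y)$. We claim that on $S$, for every $\tau>0$,
\begin{equation}\label{BM1}
|T\cap[0,\tau y]|\ge|T_0\cap[0,\tau y_0]|+|T_1\cap[0,\tau y_1]| .
\end{equation}
On $\Sigma_0\times\Sigma_1$ both sets on the right contain $0$, so this is the Brunn--Minkowski inequality on the line. If $x_0\in K_0$ and $y_0=0$, then $0\in T_0$ gives $T_1\subset T$, and \eqref{BM1} follows. The remaining case is symmetric.

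Hence $\Theta=\int_0^\infty\vartheta(\tau)k(\tau)d\tau$, where
\[
\vartheta(\tau)=\calI u^*(x,\tau y)-\calI_0u_0(x_0,\tau y_0)-\calI_1u_1(x_1,\tau y_1)\ge0 .
\]
The left side of \eqref{scalegain} equals $\int_0^\infty\vartheta(\tau)t^{-1}k(\tau/t)d\tau$, and $k(\tau/t)\ge t^{2+2s}k(\tau)$ by Lemma \ref{kernel}.
\end{proof}

The next lemma is our version of the maximum principle of \cite{RR}.

\begin{lemma}\label{twopoint}
Let $\Omega_0,\Omega_1\subset\R^{n+1}$ be open, let $v_i$ and $w_i$ be harmonic in $\Omega_i$, and let $V$ be continuous and superharmonic in $\Omega_0+\Omega_1$. Suppose that
\[
\Phi(X_0,X_1)=w_0(X_0)+w_1(X_1)-V(X_0+X_1)
\]
is bounded above. Suppose also that $\limsup\Phi\le0$ along every sequence which has no accumulation point in $\Omega_0\times\Omega_1$ and satisfies $v_0(X_0)-v_1(X_1)\to0$. Then $\Phi\le0$ wherever $v_0(X_0)=v_1(X_1)$.
\end{lemma}

\begin{proof}
Assume that $\Phi=2\delta>0$ at a point where $v_0=v_1$. By the hypotheses, the set $E=\{\Phi-j(v_0-v_1)^2\ge\delta\}$ is compact in $\Omega_0\times\Omega_1$ for some large $j$. On $\partial E$ the function defining $E$ equals $\delta$. Let $V_\eps$ be a mollification of $V$. For small $\eps>0$ the smooth function
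\[
\Phi_\eps=w_0+w_1-V_\eps(X_0+X_1)-j(v_0-v_1)^2+\eps(|X_0|^2+|X_1|^2)
\]
attains its maximum over $E$ at an interior point. At that point let $p=\nabla v_0$, $q=\nabla v_1$ and
\[
A=\langle p,q\rangle I+pq^T-qp^T,\qquad M=\begin{pmatrix}|q|^2I&A\\A^T&|p|^2I\end{pmatrix}.
\]
We have $\|A\|\le|p||q|$, $Aq=|q|^2p$ and $A^Tp=|p|^2q$. So $M\ge0$, and $M$ annihilates the gradient $(p,-q)$ of $v_0-v_1$. The diagonal blocks of $M$ are scalar and $A+A^T=2\langle p,q\rangle I$. Therefore, if $(p,q)\ne0$,
\[
\tr(MD^2\Phi_\eps)=-|p+q|^2\Delta V_\eps+2\eps\tr M>0 .
\]
If $p=q=0$, then $\Delta\Phi_\eps>0$. Both are impossible at a maximum.
\end{proof}

\begin{prop}\label{compare}
Let $\tilde u\in C_0(G)$ with $\tilde u=1$ on $K$. Let $V\in C(\overline H)$ be nonnegative and superharmonic in $H$, with $V(\cdot,y)/y\to\tilde u$ uniformly as $y\to0$. If
\begin{equation}\label{hyp}
V(X)\ge\calW\tilde u(X)-\Theta(X_0,X_1)\qquad\text{on }S,
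\end{equation}
then $u^*\le\tilde u$. In particular, $u^*\le u$.
\end{prop}

\begin{proof}
The last assertion is the case $\tilde u=u$, $V=W$, by \eqref{lift} and Lemma \ref{gain}. Suppose that $\eta=\sup(u^*-\tilde u)>0$, and put $\Psi=W_0(X_0)+W_1(X_1)-V(X)$.

\emph{Step 1.} Let $\eta_1$ be the supremum of $u_1(x_1)-\tilde u(x_0+x_1)$ over $x_0\in K_0$, $x_1\in\R^n$, and define $\eta_0$ symmetrically. We claim that $\eta_0,\eta_1<\eta$.

Clearly $\eta_1\le\eta$. If equality holds, the supremum is attained at a pair with $u^*(x_0+x_1)=u_1(x_1)>0$ and $x_1\notin K_1$. By \eqref{nomax} there are arbitrarily small $z$ with $u_1(x_1+z)>u_1(x_1)$. Since $u_0(x_0)=1>u_1(x_1)$, we also have $u_0(x_0-z)>u_1(x_1)$ for small $z$. This gives $u^*(x_0+x_1)>u_1(x_1)$, a contradiction.

\emph{Step 2.} There is $\eta'$ with $\max\{0,\eta_0,\eta_1\}<\eta'<\eta$ such that
\begin{equation}\label{onS}
\Psi\le\eta'y\qquad\text{on }S.
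\end{equation}
Indeed, as $y\to0$ we have, uniformly, $\Psi\le o(y)$ on $\Sigma_0\times\Sigma_1$ and $\Psi\le\max\{\eta_0,\eta_1\}y+o(y)$ on the rest of $S$. This settles the range $y\le y_*$ for some $y_*>0$. For $y\ge y_*$, \eqref{hyp} and \eqref{kappa} give $\Psi\le\calW(u^*-\tilde u)\le\eta\kappa(y_*)y$.

\emph{Step 3.} Let $\Omega_i=H_i\setminus\Sigma_i$, and let $v_i$ be the probability that Brownian motion in $\R^{n+1}$ hits $\Sigma_i$ before leaving $H_i$. It is harmonic and smaller than $1$ in $\Omega_i$. The points of $\Sigma_i$ are regular, being vertices of solid cones, or of cones of codimension one, contained in $\Sigma_i$. So $v_i$ is continuous in $H_i$ and equals $1$ on $\Sigma_i\cap H_i$. It tends to $0$ at $\partial H_i\setminus(K_i\times\{0\})$ and as $|x_i|\to\infty$. Both $v_i$ and $W_i$ are positive exactly on the components of $H_i$ which meet $\Sigma_i$.

We apply Lemma \ref{twopoint} to $\Phi=\Psi-\eta'y$, that is, with $w_i=W_i$ and with $V+\eta'y$ in place of $V$. By \eqref{kappa}, $\Phi$ is bounded above and tends to $-\infty$ as $y\to\infty$. Consider a sequence as in that lemma. We may assume that $y$ is bounded and that $X_i\to\bar X_i\in\overline{H_i}\cup\{\infty\}$. If both $W_i(X_i)$ tend to $0$, then $\limsup\Phi\le0$ because $V\ge0$.

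Otherwise, say, $\bar X_1\in H_1$ and $W_1(\bar X_1)>0$. Then $v_0(X_0)\to v_1(\bar X_1)>0$, so $\bar X_0\in K_0\times\{0\}$ or $\bar X_0\in H_0$. In the second case one of the $\bar X_i$ lies in $\Sigma_i$, since the limit is not in $\Omega_0\times\Omega_1$. Then $v_0(\bar X_0)=v_1(\bar X_1)=1$, so both do. In either case $(\bar X_0,\bar X_1)\in S$, and \eqref{onS} applies. We conclude that
\begin{equation}\label{onlevel}
\Psi\le\eta'y\qquad\text{whenever }X_i\in\Omega_i\text{ and }v_0(X_0)=v_1(X_1).
\end{equation}

\emph{Step 4.} Let $x_i\notin K_i$ and $u_i(x_i)>0$ for $i=0,1$. The function $v_i(x_i,\cdot)$ is positive on $(0,\infty)$ and tends to $0$ at $0$. By the intermediate value theorem, every $y>0$ splits as $y_0+y_1$ with $y_i>0$ and $v_0(x_0,y_0)=v_1(x_1,y_1)$. Then \eqref{onlevel} yields
\[
\min_{i=0,1}\frac{W_i(x_i,y_i)}{y_i}\le\frac{V(x,y)}{y}+\eta' .
\]
Letting $y\to0$ we get $\min_iu_i(x_i)\le\tilde u(x_0+x_1)+\eta'$. This also holds if some $u_i(x_i)=0$, and, by the choice of $\eta'$, if some $x_i\in K_i$. Hence $\eta\le\eta'$, a contradiction.
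\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}\,(i)]
Choose smooth open sets with $K_i\subset D_i'\Subset D_i$ and $D_0'+D_1'\subset D'\subset D_0+D_1$. Put $K_i^\eps=K_i+\overline{B_\eps(0)}$ for small $\eps$. The pairs $(K_i^\eps,D_i')$ and $(K_0^\eps+K_1^\eps,D')$ are of the first admissible type. If $s\ge1/2$, apply Proposition \ref{compare} to them. If $s<1/2$, apply it with order $s+1/2$ to the corresponding pairs in $\R^{d+1}$, and use \eqref{raise}. Together with (P2) we obtain
\[
u_{K_0^\eps+K_1^\eps,\,D_0+D_1}(x_0+x_1)\ge\min_iu_{K_i,D_i'}(x_i).
\]
Let $\eps\to0$ and then $D_i'\uparrow D_i$. For the statement on superlevel sets, write a convex pair as the sum of its dilates by $1-t$ and $t$.
\end{proof}

The last argument also shows that the potential of any convex admissible pair has convex superlevel sets.

\begin{lemma}\label{strict}
Suppose that $K_i$, $G_i$ are convex, $G=G_0+G_1$, and no homothety maps $(K_0,G_0)$ onto $(K_1,G_1)$. Then for every bounded set $E\subset\R^{n+1}$ there is $c>0$ such that $\Theta\ge cy^{1+2s}$ on $S\cap\{X\in E\}$.
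\end{lemma}

\begin{proof}
The sets $S\cap\{|x|\le R,\ y=R\}$ are compact. By \eqref{scalegain} it therefore suffices to show that $\Theta>0$ on $S\cap\{y>0\}$.

First let $y_0=0<y_1$, so that $x_0\in K_0$ and $x\in G$. We have $u^*\ge u_1(\cdot-x_0)$, with strict inequality on the nonempty open set $G\setminus(x_0+\overline{G_1})$. Hence
\[
\calW u^*(X)>\calW[u_1(\cdot-x_0)](X)\ge W_1(X_1).
\]
The case $y_1=0$ is the same.

Now let $x_i\in K_i$, $y_i>0$, and suppose that $\Theta=0$. Let $\|\cdot\|_U$ denote the gauge of an open convex set $U\ni0$. By convexity the sets in the proof of Lemma \ref{gain} are $T_i=[0,\rho_i)$, where
\[
1/\rho_i=\max\Big\{\max_{0\le\xi\le1}\|\gamma(\xi)\|_{G_i-x_i},\ \|\gamma(1)\|_{\{u_i>l\}-x_i}\Big\}.
\]
Inequality \eqref{BM1} is strict if $\tau$ lies strictly between $\rho_0/y_0$ and $\rho_1/y_1$. So for almost every $l$ we have $y_0/\rho_0=y_1/\rho_1$ almost surely. Both sides are continuous in $\gamma$, and Wiener measure has full support. The equality thus holds for straight paths, which means that
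\[
(\{u_0>l\}-x_0)/y_0=(\{u_1>l\}-x_1)/y_1 .
\]
Letting $l\to0$ and $l\to1$, we find that the two pairs are homothetic, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:add}\,(ii)]
By \eqref{raise} we may work with $s\ge1/2$ in the setting of Lemma \ref{strict}. Take $\phi\in C_c^\infty(G)$ with $0\le\phi\le1$ and $\phi=1$ near $K$, and put $f=(\phi-u)_+$. We will show that $u^*\le u-\eps f$ for small $\eps>0$. Near $K$ this reads $(1+\eps)(1-u)\le1-u^*$, as required.

Let $F_1=y\phi+Ly^3-W$, where $6L=\|\Delta\phi\|_\infty$. This function is subharmonic in $H$. Choose an open set $G'$ with $\supp\phi\subset G'\Subset G$. Since $W/y\to u$ and $u>0$ on $\overline{G'}$, there is $r>0$ such that $F_1<0$ on $(\overline{G'}\setminus\supp\phi)\times(0,r]$.

Let $\zeta$ be the Green potential in $H$ of the measure $-\Delta W$ restricted to $\{1\le y\le2\}$. It is positive and tends to $0$ at $\partial H$ and at infinity. Both $\zeta$ and $W-\zeta$ are superharmonic and their sum is continuous, so $\zeta$ is continuous. Choose $\delta>0$ and $L'>0$ so that $F_2=L'(\zeta-\delta)$ exceeds $F_1$ on $\overline{G'}\times\{r\}$. Define
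\[
F=\max\{0,F_1,F_2\}\ \text{ in }G'\times(0,r),\qquad F=\max\{0,F_2\}\ \text{ elsewhere in }\overline H .
\]
Then $F$ is continuous, with compact support in $G\times[0,\infty)$. Since $F_2<0$ for small $y$, we have $F(\cdot,y)/y\to f$ uniformly. If $\eps L'\le1$, the function $V=W-\eps F$ is locally a minimum of superharmonic functions, hence superharmonic. For small $\eps$ it is nonnegative, because $F\le Cy$ and $W\ge cy$ on $\supp F$.

It remains to check \eqref{hyp} for $\tilde u=u-\eps f$, that is, $\eps(F-\calW f)\le\Theta$ on $S$. From $|P_t\phi-\phi|\le C\min\{t,1\}$ and Lemma \ref{kernel} we get
\[
|y\phi-\calW\phi|\le C\int_0^\infty\min\{(\tau y)^3,\tau y\}\,\tau^{-2-2s}d\tau=Cy^{1+2s}.
\]
As $\calW f\ge\max\{0,\calW\phi-W\}$, it follows that $F-\calW f\le Cy^{1+2s}$ on $\supp F$. Elsewhere $F-\calW f\le0$. So Lemma \ref{strict} gives \eqref{hyp} for small $\eps$, and Proposition \ref{compare} completes the proof.
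\end{proof}

\section{The interior Bernoulli problem for the spectral fractional Laplacian}\label{sec:BP}

From now on $s\in(0,1)$ is arbitrary. We begin by transferring Theorem \ref{thm:add} to the classes $\calF$.

\begin{lemma}\label{sum}
Let $D_i$ be bounded and open, let $K_i\in\calF(D_i,\ell_i^{-s})$ for $i=0,1$, and put $\ell=\ell_0+\ell_1$. Then $K_0+K_1\in\calF(D_0+D_1,\ell^{-s})$. Under the assumptions of Theorem \ref{thm:add}\,(ii) we have $\Lambda_s(D_0+D_1)<\ell^{-s}$.
\end{lemma}

\begin{proof}
Let $\nu$ be an exterior normal of $K_0+K_1$ at $\theta_0+\theta_1$, where $\theta_i\in K_i$. Translating the exterior ball shows that $\nu$ is an exterior normal of $K_i$ at $\theta_i$. Apply Theorem \ref{thm:add} with $x_i=\theta_i+t\ell_i\nu/\ell$, divide by $t^s$ and let $t\to0$.
\end{proof}

Unless stated otherwise, $D$ is now bounded, open and convex, and $h_K=1-u_{K,D}$ on $\R^d$. The fractional Laplacian $(-\Delta)^s$ of the whole space is given by \eqref{operator} with $e^{t\Delta}$ in place of $P_t$. For $x\in D\setminus K$, subtracting the two formulas gives
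\[
(-\Delta)^sh_K(x)=\frac{s}{\Gamma(1-s)}\int_0^\infty(e^{t\Delta}-P_t)u_{K,D}(x)\,t^{-1-s}dt .
\]
The difference under the integral lies between $0$ and $1-P_t1(x)\le C\min\{1,t\dist(x,\partial D)^{-2}\}$. Hence
\begin{equation}\label{restricted}
0\le(-\Delta)^sh_K\le C\dist(\cdot,\partial D)^{-2s}\qquad\text{in }D\setminus K,
\end{equation}
with $C=C(d,s)$.

\begin{lemma}\label{boundary}
Let $K\subset D$ be compact and convex, let $\varrho=\dist(K,\partial D)$, and let $\nu$ be an exterior normal of $K$ at $\theta$. The constants below depend only on $d$ and $s$.
\begin{enumerate}
\item[(i)] The quotient $h_K(\theta+x)/\langle x,\nu\rangle^s$ has a limit $g=g(\theta,\nu)\in(0,\infty]$ as $x\to0$ nontangentially in $\{\langle x,\nu\rangle>0\}$.
\item[(ii)] For $0<t<r\le\varrho/4$ we have $h_K(\theta+t\nu)\le\big((1-t/r)^{-d/2}g+C\varrho^{-2s}r^s\big)t^s$.
\item[(iii)] If $K\in\calF(D,\lambda)$, then $\varrho\ge c\lambda^{-1/s}$, and $K$ has interior points and a $C^1$ boundary.
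\end{enumerate}
\end{lemma}

\begin{proof}
Take $\theta=0$, $r\le\varrho/4$ and $B=B_r(r\nu)\subset D\setminus K$. The Poisson integral of $B$ for $(-\Delta)^s$ is
\[
\Pi h(x)=c_{d,s}\,(2r\langle x,\nu\rangle-|x|^2)^s\int_{B^c}\frac{h(z)\,dz}{(|z|^2-2r\langle z,\nu\rangle)^s|x-z|^d},
\]
and the Green potential of $1$ in $B$ is a multiple of $(2r\langle x,\nu\rangle-|x|^2)^s$; see \cite{Bu}. Represent $h_K$ in smaller concentric balls and pass to the limit. By \eqref{restricted},
\begin{equation}\label{poisson}
0\le h_K(x)-\Pi h_K(x)\le C\varrho^{-2s}r^s\langle x,\nu\rangle^s,\qquad x\in B.
\end{equation}
Put
\[
g_r[h]=c_{d,s}(2r)^s\int_{B^c}\frac{h(z)\,dz}{(|z|^2-2r\langle z,\nu\rangle)^s|z|^d}.
\]
As $x\to0$ nontangentially, $|x-z|/|z|$ is bounded below uniformly for $z\notin B$. Hence $\Pi h_K(x)/\langle x,\nu\rangle^s\to g_r[h_K]$, by dominated convergence, or by Fatou's lemma if the limit is infinite. Since $r$ can be arbitrarily small, \eqref{poisson} proves (i), together with
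\begin{equation}\label{gr}
g_r[h_K]\le g\le g_r[h_K]+C\varrho^{-2s}r^s .
\end{equation}
For $z\notin B$ we have $\langle z,\nu\rangle\le|z|^2/(2r)$, so $|t\nu-z|^2\ge(1-t/r)|z|^2$. This gives (ii).

Next, $h_K=1$ on a half-space at distance $\dist(\theta,\partial D)\ge\varrho$ from $\theta$. Integrating over this half-space only, with $r=\varrho/4$, we get
\begin{equation}\label{hopf}
h_K(\theta+t\nu)\ge c\,\varrho^s\dist(\theta,\partial D)^{-2s}\,t^s,\qquad0<t\le\varrho/4 .
\end{equation}
Let $K\in\calF(D,\lambda)$. Choosing $\theta$ closest to $\partial D$ gives $\lambda\ge c\varrho^{-s}$. Also, \eqref{hopf} shows that $h_K/\delta_K^s$ is bounded below near $K$.

Suppose that $K$ has two exterior normals $\nu\ne\nu'$ at a point, which we take to be $0$. On a narrow open cone around $\nu'-\nu$ we have $\langle z,\nu\rangle<0$, and $\delta_K(z)\ge\langle z,\nu'\rangle$ is comparable to $|z|$. Near the vertex of this cone the integrand of $g_r[h_K]$ is at least a multiple of $|z|^{-d}$. Thus $g=\infty$, which is impossible. So every boundary point has exactly one exterior normal. For a compact convex set this implies the last assertion of (iii).
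\end{proof}

\begin{lemma}\label{closed}
\begin{enumerate}
\item[(i)] If $K,K'\in\calF(D,\lambda)$, then $K\cup K'$ and $\conv K$ belong to $\calF(D,\lambda)$.
\item[(ii)] If convex sets $K_j\in\calF(D,\lambda_j)$ converge to $K$ in the Hausdorff metric and $\lambda_j\to\lambda$, then $K\in\calF(D,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim on the union follows from (P2). Let $\nu$ be an exterior normal of $\conv K$ at $\theta$. Then $\theta$ is a convex combination of points $\theta_j\in K$ at which $\nu$ is an exterior normal of $K$. By Theorem \ref{thm:add}\,(i) and (P2),
\[
h_{\conv K}(\theta+t\nu)\le\max_jh_{\conv K}(\theta_j+t\nu)\le\max_jh_K(\theta_j+t\nu).
\]

(ii) By Lemma \ref{boundary}\,(iii), $\dist(K_j,\partial D)\ge\varrho_0>0$, so $K\subset D$. Every neighborhood of $K$ contains $K_j$ for large $j$, so (P2) gives $h_K\le\liminf h_{K_j}$. Let $x=\theta+t\nu$, where $\nu$ is an exterior normal of $K$ at $\theta$. Apply Lemma \ref{boundary}\,(ii) to $K_j$ at its point nearest to $x$. Since $\delta_{K_j}(x)\to t$, we get
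\[
t^{-s}h_K(\theta+t\nu)\le(1-t/r)^{-d/2}\lambda+C\varrho_0^{-2s}r^s,\qquad0<t<r\le\varrho_0/4 .
\]
Let $t\to0$ and then $r\to0$.
\end{proof}

We need one explicit barrier. For a closed ball $Z=\overline{B_R(a)}$ put $\psi_Z=0$ on $Z$ and
\[
\psi_Z(x)=\Big(\frac{|x-a|^2-R^2}{2R}\Big)^s\frac{R^d}{|x-a|^d},\qquad x\notin Z.
\]
Then $\psi_Z\le\delta_Z^s$. Up to a similarity and a constant factor, $\psi_Z$ is the Kelvin transform of $(1-|x|^2)_+^s$, whose fractional Laplacian is a positive constant in the unit ball. Hence, outside $Z$, $(-\Delta)^s\psi_Z$ is a positive multiple of $|x-a|^{-d-2s}$; see \cite{BZ}.

\begin{lemma}\label{finite}
Every closed ball $Z\subset D$ belongs to $\calF(D,\lambda)$ for some $\lambda$. Moreover, $0<\Lambda_s<\infty$ on all bounded open sets, convex or not.
\end{lemma}

\begin{proof}
Let $N\Subset D$ be an open neighborhood of $Z$. By \eqref{restricted}, $(-\Delta)^s(h_Z1_D)$ is bounded in $N\setminus Z$. For large $\lambda$, the function $\lambda\psi_Z-h_Z1_D$ has positive fractional Laplacian in $N\setminus Z$ and is nonnegative elsewhere. By the maximum principle, $h_Z\le\lambda\delta_Z^s$ in $D$. Thus $\Lambda_s(D)<\infty$. Lemmas \ref{closed}\,(i) and \ref{boundary}\,(iii) give $\Lambda_s(D)>0$. An arbitrary bounded open set lies between two balls, so Remark \ref{scaling} finishes the proof.
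\end{proof}

\begin{lemma}\label{enlarge}
Let $K\in\calF(D,\lambda)$ be convex, and suppose that $g(\theta,\nu)<\lambda$ at some $\theta\in\partial K$. Then some member of $\calF(D,\lambda)$ strictly contains $K$.
\end{lemma}

\begin{proof}
Take $\theta=0$ and $\nu=e_1$, and put $\beta=g(0,e_1)$. In this proof $x_1$ is the first coordinate of $x$, and $B_r=B_r(0)$. Let $h_\rho(x)=\rho^{-s}h_K(\rho x)$. As $\rho\downarrow0$, the interiors of $K/\rho$ increase to $\{x_1<0\}$, because $\partial K$ is $C^1$. By Lemma \ref{boundary}\,(ii), $h_\rho\le C\delta_{K/\rho}^s\le C|x|^s$. Together with Lemma \ref{boundary}\,(i), this shows that $h_\rho\to\beta(x_1)_+^s$ locally uniformly in $\R^d$.

Let $Z=\overline{B_R((\eps-R)e_1)}$ and $\psi=\lambda\psi_Z$. We claim that we can fix $R$ large, and then $\eps>0$ small, so that for all small $\rho$
\begin{gather}
\psi\ge h_\rho\quad\text{on }\overline{B_2}\setminus B_1,\label{annulus}\\
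\int_{|z|>2}\frac{\psi(z)-h_\rho(z)}{|x-z|^{d+2s}}\,dz\ge c>0\quad\text{for }|x|\le1,\label{tail}
\end{gather}
with $c$ independent of $\rho$. For $\eps=0$ we have
\[
\psi(x)=\lambda\Big(x_1+\frac{|x|^2}{2R}\Big)_+^s\,\Big|e_1+\frac xR\Big|^{-d},
\]
which tends to $\lambda(x_1)_+^s$ as $R\to\infty$. Since $\psi\le\lambda|x|^s$ and $\lambda>\beta$, dominated convergence gives \eqref{tail}. If $\lambda(1+2/R)^{-d}>\beta$ and $\eps=0$, then $\psi>\beta(x_1)_+^s$ on the compact part of the annulus where $x_1\ge-1/(4R)$. So \eqref{annulus} holds on this part for small $\eps$ and $\rho$. On the rest of the annulus $h_\rho=0$ for small $\rho$. This proves the claim.

Put $\tilde h_\rho=\min\{h_\rho,\psi\}$ in $B_2$ and $\tilde h_\rho=h_\rho$ outside $B_1$. By \eqref{annulus} this is a well defined continuous function. Let
\[
\tilde h(x)=\rho^s\tilde h_\rho(x/\rho),\qquad K'=K\cup\rho\,(Z\cap\overline{B_1}).
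\]
For small $\rho$ the set $K'$ lies in $D$. It has the cone property and contains $\rho\eps e_1\notin K$.

We show that $h_{K'}\le\tilde h$ if $\rho$ is small. Otherwise $h_{K'}-\tilde h$ has a positive maximum at a point $\rho\xi\notin K'$. Since $h_{K'}\le h_K$, we have $\tilde h_\rho(\xi)<h_\rho(\xi)$. So $\xi\in B_1\setminus Z$ and $\tilde h_\rho=\psi$ near $\xi$. By \eqref{tail},
\[
(-\Delta)^s\tilde h_\rho(\xi)=(-\Delta)^s\psi(\xi)+c\int_{\R^d}\frac{\psi(z)-\tilde h_\rho(z)}{|\xi-z|^{d+2s}}\,dz\ge c .
\]
Therefore $(-\Delta)^sh_{K'}(\rho\xi)\ge(-\Delta)^s\tilde h(\rho\xi)\ge c\rho^{-s}$. For small $\rho$ this contradicts \eqref{restricted}.

Finally, $K'\in\calF(D,\lambda)$. At points of $K$ the defining condition follows from $h_{K'}\le h_K$. Near a point $\theta'\in K'\setminus K$ we have $h_{K'}(x)\le\rho^s\psi(x/\rho)\le\lambda|x-\theta'|^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
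Suppose that a bounded function $f$ attains a positive maximum over $D$ at a point $x$ near which it is $C^2$. Then \eqref{operator} gives
\begin{equation}\label{atmax}
(-\Delta_D)^sf(x)>\int_D(f(x)-f(z))J(x,z)\,dz\ge0 .
\end{equation}
Here $J=\frac{s}{\Gamma(1-s)}\int_0^\infty p_t\,t^{-1-s}dt$, with $p_t$ the kernel of $P_t$. The function $J$ has a positive lower bound on each compact subset of $D\times D$.

Let $u$ solve Problem \ref{BP}. By (P3) and \eqref{atmax}, $u$ is the potential of $\{u=1\}$. So this set belongs to $\calF(D,\lambda)$, and $\lambda\ge\Lambda_s(D)$.

Conversely, let $\lambda\ge\Lambda_s(D)$. By Lemma \ref{closed} and Blaschke's selection theorem, $\calF(D,\lambda)$ is nonempty, also for $\lambda=\Lambda_s(D)$. For the same reason, among its convex members there is one of largest volume, say $K$. If $K'\in\calF(D,\lambda)$, then $\conv(K\cup K')$ is a convex member containing the convex body $K$, so it equals $K$. Thus $K$ contains every member of $\calF(D,\lambda)$.

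By Lemma \ref{boundary}\,(iii), $\partial K$ is $C^1$. By Lemma \ref{enlarge}, $g=\lambda$ on $\partial K$. Hence $u_{K,D}$ solves Problem \ref{BP}. It is the largest solution by (P2), and its superlevel sets are convex by Theorem \ref{thm:add}\,(i). This proves (i) and (ii).

Now let $\lambda=\Lambda_s(D)$, and let $u_{K',D}$ be any solution. Suppose that $\conv K'\ne K$. The only homothety mapping $D$ onto itself is the identity. So Lemma \ref{sum}, applied to $(K,D)$ and $(\conv K',D)$, gives $\Lambda_s(2D)<2^{-s}\Lambda_s(D)$. This contradicts Remark \ref{scaling}, and thus $\conv K'=K$.

Suppose that $K'\ne K$. Then $w=u_{K,D}-u_{K',D}\ge0$ is positive on $K\setminus K'$, a set of positive measure. Take $\phi\in C_c^\infty(D)$ with $0\le\phi\le1$ and $\phi=1$ near $K$. If $\eps(\phi-u_{K,D})-w$ has a positive maximum, it is attained at some $x\in\supp\phi\setminus K$. Then \eqref{atmax} gives
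\[
\eps\,(-\Delta_D)^s\phi(x)\ge\int_Kw(z)J(x,z)\,dz\ge c .
\]
This is impossible for small $\eps>0$. Hence $h_{K'}\ge(1+\eps)h_K$ near $K$. An extreme point of $K$ belongs to $K'$, and at such a point we obtain $\lambda\ge(1+\eps)\lambda$. This contradiction proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:question}]
For $s=1/2$, $u_{K,D}(x)$ is the probability that Brownian motion in $\R^{d+1}$, started at $(x,0)$, hits $K\times\{0\}$ before leaving $D\times\R$. Let $K_R=\overline{B_R(-Re_1)}$, $D_R=B_{R+1}(-Re_1)$ and $h^R=1-u_{K_R,D_R}$. As $R\to\infty$, the functions $h^R$ decrease almost everywhere to the corresponding function $h^\infty$ for the half-spaces $\{x_1\le0\}\subset\{x_1<1\}$.

For these half-spaces the hitting probability is $\frac2\pi\operatorname{Re}\arcsin(1-x_1+iy)$. So $h^\infty=\frac2\pi\arccos(1-x_1)$ for $0<x_1<1$. The first inequality in \eqref{poisson} passes to the limit, and Fatou's lemma gives
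\[
g_r[h^\infty]\le\lim_{t\to0^+}\frac{h^\infty(te_1)}{\sqrt t}=\frac{2\sqrt2}{\pi}<1 .
\]
By Lemma \ref{finite} and dominated convergence, $g_r[h^R]\to g_r[h^\infty]$. Use \eqref{gr} with $\varrho=1$, choosing first $r$ small and then $R$ large. By symmetry we obtain $K_R\in\calF(D_R,\beta)$ for some $R$ and some $\beta<1$.

Let $\lambda$ be large and $t=(\beta/\lambda)^2$. Then $D$ contains a translate of $tD_R$ which touches $\partial D$. The same translate of $tK_R$ lies in $\calF(D,\lambda)$, hence in the free set $K$ of the largest solution. So $\dist(K,\partial D)\le t$. Since $u=0$ on $\partial D$, the supremum in question is at least $t^{-1/2}>\lambda$.
\end{proof}

\section{Brunn--Minkowski and Urysohn inequalities for the Bernoulli constant}\label{sec:BM}

\begin{proof}[Proof of Theorem \ref{thm:BM}]
Put $\ell(D)=\Lambda_s(D)^{-1/s}$, which is homogeneous of degree one. It suffices to study the inequality
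\[
\ell(D_0+D_1)\ge\ell(D_0)+\ell(D_1).
\]
It follows from Lemma \ref{sum} by letting $\ell_i\uparrow\ell(D_i)$.

Let $D_0$, $D_1$ be convex. If they are homothetic, equality holds by Remark \ref{scaling}. Otherwise let $K_i$ be the free set of the solution in $D_i$ with $\lambda=\Lambda_s(D_i)$. By Theorem \ref{thm:exist} these are convex bodies, and the pairs $(K_i,D_i)$ are not homothetic. So the inequality is strict by Lemma \ref{sum}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:U}]
We follow the usual argument, as in \cite{BS}. By monotonicity we may assume that $D$ is convex. By Hadwiger's theorem \cite[Section 3.3]{Sch}, a sequence of Minkowski averages of rotated copies of $D$ converges to a ball of the same mean width. Being monotone and homogeneous, $\ell$ is continuous on bounded open convex sets. Theorem \ref{thm:BM} therefore gives $\ell(D)\le\ell(B)$.

If $D$ is not a ball, some rotated copy $D'$ is not a translate of $D$, and hence is not homothetic to $D$. Then $\ell(D)<\ell\big((D+D')/2\big)\le\ell(B)$.
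\end{proof}

\begin{rem}\label{global}
Suppose that $1-u_{K_i,D_i}\le(\delta_{K_i}/\ell_i)^s$ in $\R^d$ for $i=0,1$; for convex $D_i$ it is enough to assume this in $D_i$. Put $\ell=\ell_0+\ell_1$. Write $x=\theta_0+\theta_1+z$ with $\theta_i\in K_i$ and $|z|=\delta_{K_0+K_1}(x)$. Theorem \ref{thm:add}\,(i) with $x_i=\theta_i+\ell_iz/\ell$ gives
\[
1-u_{K_0+K_1,D_0+D_1}\le(\delta_{K_0+K_1}/\ell)^s .
\]
So the inequality of Theorem \ref{thm:BM} also holds, for every $s$, for the constant defined by this global bound. For $s=1/2$ and convex sets this is \cite[Theorem 1.17]{JKS}.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
Consider the probability densities
\[
m(r)=b\,(r^{-2}-1)^{s-1/2}\,1_{(0,1)}(r),\qquad q(\tau)=\frac{2^{1-2s}}{\Gamma(s)}\,\tau^{-1-2s}e^{-1/(4\tau^2)}
\]
on $(0,\infty)$, where $b$ is the normalizing constant. Since $s\ge1/2$, the function $m$ is nonincreasing. So $m(r)=\sigma((r,\infty))$ for a positive measure $\sigma$ on $(0,1]$, and $\int r\,\sigma(dr)=1$. Define
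\[
k(\tau)=\frac1\tau\int q(\tau/r)\,\sigma(dr)=\frac{2^{1-2s}}{\Gamma(s)}\,\tau^{-2-2s}\int r^{1+2s}e^{-r^2/(4\tau^2)}\sigma(dr).
\]
Then $k>0$, $\int\tau k=1$, and $\tau^{2+2s}k(\tau)$ is bounded and nondecreasing.

By Fubini's theorem, $\int_\rho^\infty k=\int_0^\infty m(\rho/\tau)q(\tau)\tau^{-1}d\tau$. Consequently $w(y)=a^{-1/2}\omega(y\sqrt a)$, where
\[
\omega(z)=z\int_0^1m(r)\varphi(rz)\,dr,\qquad\varphi(z)=\int_0^\infty q(\tau)e^{-\tau^2z^2}d\tau=\frac{2^{1-s}}{\Gamma(s)}z^s\mathsf K_s(z).
\]
Here $\mathsf K_s$ is the modified Bessel function, and $\varphi$ is the profile of the extension in \cite{CS,ST}. The series of $\mathsf K_s$ gives
\[
\varphi(z)=\Gamma(1-s)\sum_\beta\pm\frac{(z/2)^{2\beta}}{\Gamma(\beta+1)\Gamma(\beta+1-s)},
\]
with the sign $+$ for $\beta=0,1,2,\dots$ and the sign $-$ for $\beta=s,s+1,\dots$. The beta integral and the duplication formula give
\[
\int_0^1m(r)r^{2\beta}dr=\frac{\Gamma(\beta+1-s)\Gamma(3/2)}{\Gamma(1-s)\Gamma(\beta+3/2)},\qquad
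\Gamma(\beta+1)\Gamma(\beta+3/2)=4^{-\beta}\Gamma(3/2)\Gamma(2\beta+2).
\]
Therefore
\[
\omega(z)=\sinh z-\sum_{j=0}^\infty\frac{z^{2j+2s+1}}{\Gamma(2j+2s+2)} .
\]
Differentiating twice, we get $\omega-\omega''=z^{2s-1}/\Gamma(2s)$. This is the equation for $w$.
\end{proof}

\end{document}
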